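# A short proof that Vaughan-Lee's loop of order 12 is finitely based

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mayr proved that Vaughan-Lee's nilpotent loop of order 12 has a finite equational basis. We give a short, self-contained proof with a smaller basis. Up to term equivalence, the loop generates the variety of abelian groups of exponent dividing 12 with one binary operation $d$ satisfying
$$3d(x,y)=0,\qquad d(x,x)=0,\qquad d(x,y+z)=d(x,y)+d(x+2y,z).$$
The proof uses one averaging argument and the orthogonality of cosines.

## 1. Introduction

For $x,y\in\mathbb Z_{12}$ put
$$
x\cdot y=x+y+t(x,y),\qquad
t(x,y)=\begin{cases}4&\text{if $y$ is odd and }x+y\equiv0\pmod 4,\\0&\text{otherwise.}\end{cases}
$$
Then $\mathbf L=(\mathbb Z_{12},\cdot)$ is a nilpotent loop that is not a direct product of loops of prime power order.

### Previous results

Vaughan-Lee [7] proved that finite nilpotent loops that do have such a decomposition are finitely based; see Freese and McKenzie [2, Chapter 14] for a generalization. He introduced $\mathbf L$ and asked whether it is finitely based. Mayr [4] answered this question.

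**Theorem 1 (Mayr).** *The loop $\mathbf L$ is finitely based.*

To my knowledge, Mayr's is the only previous proof. It has four stages:

1. Replace $\mathbf L$ by a term equivalent expansion $(\mathbb Z_{12},+,f)$ of the cyclic group.
2. Determine all term operations by an inductive interpolation argument.
3. Use nine identities for $f$ to rewrite terms, by recursion and case analysis, as sums of variables and terms from two special families.
4. Prove that this form is unique by a dimension count based on stage 2.

Kompatscher and Mayr [3, Theorem 3.2] later used normal forms and a dimension count to show that nilpotent loops of order $pq$, for primes $p,q$, are finitely based. This does not cover $\mathbf L$. The related papers [1, 5, 6] concern generation of clonoids and clones, and subpower membership.

### What is new

Let $\gamma(n)=\cos(\pi n/2)$, so that $\gamma(n)$ is the integer $1,0,-1,0$ for $n\equiv0,1,2,3\pmod4$, respectively. Define an operation on $\mathbb Z_{12}$ by
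$$
d(x,y)=4\gamma(x+2y)-4\gamma(x)=\begin{cases}4\gamma(x)&\text{if $y$ is odd},\\0&\text{if $y$ is even.}\end{cases}\tag{1}
$$
The second equality uses $-8=4$ in $\mathbb Z_{12}$. Let $\mathbf A=(\mathbb Z_{12},+,d)$. In terms, $0$ and $-x$ abbreviate $12x$ and $11x$.

**Theorem 2.** *The loop $\mathbf L$ is term equivalent to $\mathbf A$. A basis $\Sigma$ for the identities of $\mathbf A$ consists of the laws*
$$(x+y)+z=x+(y+z),\qquad x+y=y+x,\qquad x+12y=x$$
*of abelian groups of exponent dividing $12$, together with*
$$3d(x,y)=0,\tag{D1}$$
$$d(x,x)=0,\tag{D2}$$
$$d(x,y+z)=d(x,y)+d(x+2y,z).\tag{D3}$$

The new contributions are this basis, with three identities in place of Mayr's nine, and the proof of its completeness in Section 3. That proof replaces stages 2–4 above. It needs no description of the clone, no normal forms and no dimension count.

The simplification comes from the choice of $d$. The unary function $4\gamma$ is not a term operation of $\mathbf L$, since it does not fix $0$, but its difference $d$ is one. The identities force $d$ to be a difference of an even function in the free algebra too. Orthogonality then shows that there are no further relations.

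Passing to an expansion of $(\mathbb Z_{12},+)$ and removing nested occurrences of the extra operation are ideas from [4]. The averaging step is the classical argument for the vanishing of group cohomology with coprime coefficients. No result of the cited papers is used in the proofs.

## 2. Term equivalence

We have $t(x,y)=0$ if $x=y$ or if one of $x,y$ is even. Hence $2x=x\cdot x$ is a term operation of $\mathbf L$. So are $8x$, $3x=(2x)\cdot x$ and $10x=(8x)\cdot(2x)$. Since $3t(x,y)=0$,
$$x+y=\bigl((3(x\cdot y))\cdot(10x)\bigr)\cdot(10y).$$
Thus $\mathbf L$ is term equivalent to $(\mathbb Z_{12},+,t)$. It remains to note that
$$
\begin{aligned}
d(x,y)&=t(x-y,y)-t(x+y,y),\\
t(x,y)&=d(0,y)-d(x+y,y)+d(2x+2y,y).
\end{aligned}
$$
For even $y$, every term in these formulas vanishes. For odd $y$, both sides of the first are $4,0,-4,0$ for $x\equiv0,1,2,3 \pmod 4$. The second holds because $1-\gamma(n)+\gamma(2n)$ is $1,0,3,0$ for $n=x+y\equiv0,1,2,3\pmod 4$. So $\mathbf L$ and $\mathbf A$ are term equivalent.

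## 3. The identities form a basis

The algebra $\mathbf A$ satisfies $\Sigma$ by the first expression in (1): (D1) is clear, (D2) holds because $\gamma(3x)=\gamma(x)$, and (D3) telescopes.

Fix $k\ge1$, and let $F$ be the free algebra on $x_1,\dots,x_k$ in the variety defined by $\Sigma$. Each $p\in F$ has a well-defined value $p(a)$ in $\mathbf A$ at each $a\in\mathbb Z_{12}^k$. Since every identity can be written as $p=0$, it suffices to prove:

> If $p\in F$ and $p(a)=0$ for all $a\in\mathbb Z_{12}^k$, then $p=0$ in $F$.

Let $p$ be such an element, and put $U=\mathbb Z_4^k$.

### Step 1. Removing nested terms

By (D2) and (D3),
$$
\begin{aligned}
d(x,y)&=d(x,y)+d(x+2y,x+2y)=d(x,x+3y)\\
&=d(x,x)+d(3x,3y)=d(3x,3y).
\end{aligned}
$$
As $12F=0$, the operation $d$ on $F$ therefore depends only on its arguments modulo the subgroup $4F$. In particular,
$$D(u,v)=d\Bigl(\sum_i u_ix_i,\ \sum_i v_ix_i\Bigr)\in F$$
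is well defined for $u,v\in U$.

Every element of $F$ is a sum of generators and values of $d$, and the values of $d$ lie in $4F$ by (D1). So every element is congruent modulo $4F$ to a linear combination of the generators, and every value of $d$ is some $D(u,v)$. Hence
$$p=\sum_{i=1}^k m_ix_i+\sum_{j=1}^N D(u^{(j)},v^{(j)})\tag{2}$$
for some $m_i\in\mathbb Z_{12}$ and $u^{(j)},v^{(j)}\in U$.

If $e_i$ is the $i$th unit vector, then $p(4e_i)=4m_i$ and $3p(e_i)=3m_i$. Both are zero, so $m_i=0$.

### Step 2. Averaging

By (D3),
$$D(u,v+w)=D(u,v)+D(u+2v,w).$$
Sum this over $w\in U$, and put $E(u)=-\sum_{w\in U}D(u,w)$. Since $|U|=4^k\equiv1\pmod3$, (D1) gives
$$D(u,v)=E(u+2v)-E(u).\tag{3}$$
Taking $v=u$ and using (D2), we get $E(-u)=E(u)$. Also $3E(u)=0$ by (D1).

### Step 3. Orthogonality

Write $\langle u,a\rangle=\sum_i u_ia_i$, computed modulo $4$. By (1), the value of $D(u,v)$ at $a$ is
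$$D(u,v)(a)=4\gamma(\langle u+2v,a\rangle)-4\gamma(\langle u,a\rangle).\tag{4}$$
Expand (2) once using (3) and once using (4). The two formulas have the same shape, so the same integer coefficients
$$n_u=\#\{j:u^{(j)}+2v^{(j)}=u\}-\#\{j:u^{(j)}=u\}$$
appear both times:
$$p=\sum_{u\in U}n_uE(u)\ \text{ in }F,\qquad p(a)=4\sum_{u\in U}n_u\gamma(\langle u,a\rangle)\ \text{ in }\mathbb Z_{12}.$$
Our hypothesis on $p$ thus says that
$$\sum_{u\in U}n_u\gamma(\langle u,a\rangle)\equiv0\pmod 3\qquad\text{for all }a\in U.\tag{5}$$

Now use the orthogonality relation, which is an equality of integers:
$$2\sum_{a\in U}\gamma(\langle u,a\rangle)\,\gamma(\langle v,a\rangle)=4^k(\delta_{u,v}+\delta_{u,-v}).\tag{6}$$
It follows from $2\cos\alpha\cos\beta=\cos(\alpha-\beta)+\cos(\alpha+\beta)$ and the real part of $\sum_{a\in U}\mathrm i^{\langle w,a\rangle}=4^k\delta_{w,0}$, where $\mathrm i^2=-1$.

Multiply (5) by $2\gamma(\langle v,a\rangle)$ and sum over $a\in U$. By (6), $n_v+n_{-v}\equiv0\pmod3$ for every $v\in U$. Since $E(-v)=E(v)$ and $3E(v)=0$, we conclude that
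$$2p=\sum_{v\in U}(n_v+n_{-v})E(v)=0\qquad\text{and}\qquad 3p=0.$$
Hence $p=0$, which proves Theorem 2. ∎

## 4. Proof of Theorem 1

Term equivalence between algebras of finite type preserves the finite basis property. We spell out this standard fact in our case.

The formulas of Section 2 translate each term $p$ of $\mathbf A$ into a term $p^*$ of $\mathbf L$, and each term $q$ of $\mathbf L$ into a term $q^\circ$ of $\mathbf A$, preserving the induced operations. Take the $*$-translations of the six identities in $\Sigma$, together with
$$x\cdot y=(x\cdot y)^{\circ*}.$$
These seven identities hold in $\mathbf L$. If $q=r$ holds in $\mathbf L$, then $q^\circ=r^\circ$ follows from $\Sigma$ by Theorem 2. So the first six identities imply $q^{\circ*}=r^{\circ*}$. The seventh implies $q=q^{\circ*}$ and $r=r^{\circ*}$, by induction on terms. Thus $\mathbf L$ has a basis of seven identities in three variables.

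If the divisions and the neutral element $e$ are included in the signature, add the translations of their definitions, $x/y=y\backslash x=x-y-t(x-y,y)$ and $e=12x$. ∎

## 5. Term operations and subpower membership

Mayr's other two theorems were not needed above, but they now follow quickly.

Let $W_k$ be the group of functions $w\colon\mathbb Z_{12}^k\to4\mathbb Z_{12}$ that depend only on their arguments modulo $4$, vanish on $2\mathbb Z_{12}^k$, and satisfy $w(-a)=w(a)$. (The first condition is implicit in the preprint of [4], where the dimension of $W_k$ is given as $(4^k-2^k)/2$.)

**Corollary 3 (Mayr).** *The group of $k$-ary term operations of $\mathbf L$ is $\mathrm{Clo}_k(\mathbb Z_{12},+)\oplus W_k$. Membership in a subloop of $\mathbf L^n$ given by generators is decidable in polynomial time.*

*Proof.* Every term can be put in the form (2), and each $D(u,v)$ induces a function in $W_k$ by (1). The sum is direct because the coefficients of a linear form in $W_k$ satisfy $3m_i=4m_i=0$.

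Conversely, $W_k$ is spanned by the functions $f_b$ for $b\in U\setminus2U$, where $f_b(a)=4$ if $a\equiv\pm b\pmod4$ and $f_b(a)=0$ otherwise. Choose $j$ with $b_j$ odd. Then
$$f_b(a)=\sum_{u\in U}2\gamma(\langle u,b\rangle)\,d(\langle u,a\rangle,a_j).$$
Indeed, both sides vanish if $a_j$ is even. If $a_j$ is odd, equality follows from (1) and (6), since $b\ne-b$ and $4^{k+1}=4$ in $\mathbb Z_{12}$. So $f_b$ is a term operation.

The second assertion follows as in [4]. The subloop generated by $g_1,\dots,g_k\in\mathbb Z_{12}^n$ is the additive subgroup generated by the $g_i$ and the tuples $f_b(g_1,\dots,g_k)$. Such a tuple is nonzero only if $\pm b\equiv(g_{1\ell},\dots,g_{k\ell})\pmod4$ for some coordinate $\ell\le n$. So there are at most $n$ nonzero tuples of this kind, and they can be read off from the input. Membership then amounts to solving a linear system of polynomial size over $\mathbb Z_{12}$. ∎
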